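\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A Short Proof of the Macroscopic Pair Correlation Formula]{A Short Proof of the Macroscopic Pair Correlation Formula for the Riemann Zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Rodgers proved that the Bogomolny--Keating formula gives the pair correlation of the zeroes of the zeta function, with a power-saving error, for band-limited test functions. We give a short proof of his theorem. Both sides are identified with the constant term of one trigonometric polynomial: the sum over zeroes by a pointwise use of the explicit formula, and the prediction by a single shift of contour. The argument also gives smaller error terms.
\end{abstract}

\maketitle

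\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Rodgers \cite{Rod}, which accounts for the dips that a histogram of differences of zeta zeroes shows near the ordinates of the first few zeroes.

As in \cite{Rod}, the Riemann hypothesis is assumed throughout, so the non-trivial zeroes are $1/2+i\gamma$ with $\gamma$ real. They are listed with multiplicity, and $\gamma\neq\gamma'$ refers to different entries of the list. We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and $f\lesssim g$ means $f=O(g)$.

The subject begins with Montgomery's theorem \cite{Mon} that, uniformly for $|\alpha|\le 1-\epsilon$,
$$
\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}\frac{4\,T^{i\alpha(\gamma-\gamma')}}{4+(\gamma-\gamma')^2}=|\alpha|+(1+o(1))T^{-2|\alpha|}\log T+o(1).
$$
This agrees with random matrix theory, but its error is too large for the dips to be seen. Bogomolny and Keating \cite{BK} predicted a finer density for pairs of zeroes at height $t$ and distance $u$, namely $\big(\tfrac{\log(t/2\pi)}{2\pi}\big)^2+Q_t(u)$. Here
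$$
Q_t(u):=\frac{R_t(iu)+R_t(-iu)}{4\pi^2},
$$
extended continuously to $u=0$, where
$$
R_t(s):=\Big(\frac{\zeta'}{\zeta}\Big)'(1+s)-B(s)+\Big(\frac{t}{2\pi}\Big)^{-s}\zeta(1+s)\zeta(1-s)A(s),
$$
$$
A(s):=\prod_p\Big(1-\frac{(1-p^{-s})^2}{(p-1)^2}\Big),\qquad B(s):=\sum_p\frac{\log^2p}{(p^{1+s}-1)^2}.
$$
Conrey and Snaith \cite{CS1} later deduced the same density from the ratios conjecture. The following contains Rodgers's main result \cite[Theorem 1.3]{Rod}.

\begin{thm}\label{main}
Fix $\kappa>0$ and functions $\sigma$ on $\mathbb R$ and $h$ on $\mathbb R^2$ whose Fourier transforms are smooth and compactly supported, with $\int\sigma=1$. Uniformly for $T\ge2$, $|L-\log T|\le\kappa$, $1\le H\le T$ and $\theta:=(|\alpha_1|+|\alpha_2|)/2\le1$,
\begin{align}\label{maineq}
&\frac1H\int_{\mathbb R}\sigma\Big(\frac{t-T}{H}\Big)\sum_{\gamma\ne\gamma'}h(\gamma-t,\gamma'-t)\,e\big(\alpha_1\tfrac{L}{2\pi}(\gamma-t)+\alpha_2\tfrac{L}{2\pi}(\gamma'-t)\big)\,dt\\
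&\;=\iint_{\mathbb R^2}\Big[\Big(\frac{\log(T/2\pi)}{2\pi}\Big)^2+Q_T(\nu_1-\nu_2)\Big]h(\nu_1,\nu_2)\,e\big(\alpha_1\tfrac{L}{2\pi}\nu_1+\alpha_2\tfrac{L}{2\pi}\nu_2\big)\,d\nu_1d\nu_2\notag\\
&\qquad+O\Big(\frac{T^\theta}{H}\Big)+O\Big(\log T\Big(\frac HT+\frac1H\Big)\Big).\notag
\end{align}
Moreover there is a constant $C=C(\sigma,h,\kappa)\ge2$ such that for $H\ge CT^\theta$ the whole error is $O(H\log T/T)$.
\end{thm}

\textit{Remark:} The statement in \cite{Rod} has $\theta\le1-\epsilon$ and lacks the last sentence. A lower bound on $H$ is left implicit there. Any positive constant would serve in place of $1$, but \eqref{maineq} is not uniform as $H\to0$; see the end of Section 4.

The proof in \cite{Rod} subtracts the mean density from the zeroes, finds the correlations of what is left, and restores the density by estimating cross terms with an integral formula for $\Gamma'/\Gamma$. It then converts the resulting sum over primes into $Q_T$. This takes a further application of the explicit formula, the partial fraction expansion of $(\zeta'/\zeta)'$, a comparison with the sine kernel, a double integral for $\zeta(1+s)\zeta(1-s)$, and an expansion of $A(s)$ in divisor sums.

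Two observations make these steps unnecessary. First, on the Riemann hypothesis a local sum over zeroes near height $T$ is trivially $O(\log T)$. So the error in the explicit formula can be discarded \emph{before} averaging, provided that we multiply it by the sum over zeroes and never by the sum over primes. Second, it is much easier to pass from $Q_T$ to the primes than the other way round. We move the line of integration to $\Re s=1$, where $R_T(s)$ is a Dirichlet series plus a term carrying the factor $1/T$.

The individual tools are not new. Approximating a sum over zeroes by a Dirichlet series and keeping the diagonal is Montgomery's method \cite{Mon}. Removing off-diagonal terms with a band-limited weight, as we do, follows Hughes and Rudnick \cite{HuRu} and \cite{Rod}. Contour shifts were used to evaluate ratios-type formulas against band-limited functions by Miller \cite{Mil}, for a one-level density, and by Conrey and Snaith \cite{CS2}, for unitary matrices. Our shift essentially reverses the step by which $Q_t$ is obtained from contour integrals in \cite[Section 4]{CS1}.

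Integrating Theorem \ref{main} over the height gives a version with a sharp cutoff.

\begin{thm}\label{sharp}
Fix $\omega$ with $\hat\omega$ smooth and compactly supported. Uniformly for $T\ge2$ and $|\alpha|\le1$,
\begin{align*}
&\frac1T\sum_{0<\gamma\ne\gamma'\le T}\omega(\gamma-\gamma')\,e\big(\alpha\tfrac{\log T}{2\pi}(\gamma-\gamma')\big)\\
&\;=\int_{\mathbb R}\omega(u)\,e\big(\alpha\tfrac{\log T}{2\pi}u\big)\bigg[\frac1T\int_0^T\Big(\frac{\log(t/2\pi)}{2\pi}\Big)^2+Q_t(u)\,dt\bigg]du+O\Big(\frac{\log^2T}{T^{1-|\alpha|}}\Big).
\end{align*}
\end{thm}

\textit{Remark:} For $|\alpha|\le1-\epsilon$ the error is $O(T^{-\delta})$ for every $\delta<\epsilon$. In \cite[Theorem 1.4]{Rod} the range is $\delta<\epsilon/2$.

\section{The explicit formula and a plan of the proof}

For $f\in C_c^\infty(\mathbb R)$ put $\check f(z):=\int f(x)e^{ixz}\,dx$. We use the explicit formula in the following form (see \cite[Theorem 12.13]{MV} or \cite{HuRu}).

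\begin{thm}[The explicit formula]
Let $\Omega(\xi):=\Re\frac{\Gamma'}{\Gamma}\big(\frac14+\frac{i\xi}2\big)-\log\pi$. For $f\in C_c^\infty(\mathbb R)$,
$$
\sum_\gamma\check f(\gamma)=\check f(\tfrac i2)+\check f(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}\check f(\xi)\Omega(\xi)\,d\xi-\sum_{n}\frac{\Lambda(n)}{\sqrt n}\big(f(\log n)+f(-\log n)\big).
$$
\end{thm}

The other facts we quote are also classical. By Stirling's formula and \cite[Theorem 9.2]{Tit}, for all real $\xi$,
\begin{equation}\label{classical}
\Omega(\xi)=\log\frac{|\xi|+2}{2\pi}+O\Big(\frac1{|\xi|+2}\Big),\qquad \#\{\gamma:|\gamma-\xi|\le1\}\lesssim\log(|\xi|+2).
\end{equation}
Away from $s=1$, the function $\zeta(s)$ and its derivatives grow at most polynomially in vertical strips, and $1/\zeta(s)$ is holomorphic and of polynomial growth in $\Re s\ge1$ \cite[Sections 3.6 and 5.1]{Tit}. Lastly,
\begin{equation}\label{sieve}
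\sum_{1\le j\le J}\,\sum_{n\le N}\Lambda(n)\Lambda(n+j)\lesssim JN\qquad(0<J\le N).
\end{equation}
Indeed, by the upper bound sieve \cite[Theorem 3.11]{HaRi} there are $O\big(\frac{j}{\varphi(j)}N/\log^2N\big)$ primes $p\le N$ with $p+j$ prime, uniformly in $j$. Higher prime powers add $O(\sqrt N\log^2N)$ to the inner sum, and $\sum_{j\le J}j/\varphi(j)\lesssim J$. We need \eqref{sieve} only for $H<CT^\theta$, when the error in \eqref{maineq} does not tend to zero. The sieve is put to the same use in \cite{GM}.

\textit{A plan of the proof of Theorem \ref{main}:} Implied constants may depend on $\sigma,h,\kappa$. Set
$$
\lambda:=\log(T/2\pi),\qquad a_j:=\alpha_jL,\qquad X:=e^{(|a_1|+|a_2|)/2},
$$
so that $1\le X\asymp T^\theta\le T$. Write $\langle\,\cdots\rangle$ for $\frac1H\int\sigma\big(\frac{t-T}H\big)\cdots dt$. Our test function is
$$
F(\nu_1,\nu_2):=h(\nu_1,\nu_2)e^{i(a_1\nu_1+a_2\nu_2)}=\iint g(x,y)e^{i(x\nu_1+y\nu_2)}\,dx\,dy,
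$$
where $g(x,y):=\frac1{4\pi^2}\hat h\big(\frac{x-a_1}{2\pi},\frac{y-a_2}{2\pi}\big)$. Being a translate of a fixed function, $g$ has each derivative $O(1)$, and for a fixed $K$ it is supported where
\begin{equation}\label{support}
|x-a_1|\le K,\qquad|y-a_2|\le K.
\end{equation}
On the diagonal $F(\nu,\nu)=\check g_*(\nu)$, where $g_*(x):=\int g(y,x-y)\,dy$. This function also has bounded derivatives, and is supported within $2K$ of $a_1+a_2$.

The left side of \eqref{maineq} is $\langle G\rangle$, with
$$
G(t):=\sum_{\gamma,\gamma'}F(\gamma-t,\gamma'-t)-\sum_\gamma F(\gamma-t,\gamma-t).
$$
Let $c(0):=\lambda$, let $c(\pm\log n):=-\Lambda(n)/\sqrt n$ for $n\ge2$, and let $c(x):=0$ for all other $x$. We shall replace $G$ by the trigonometric polynomial
$$
\Pi(t):=\sum_{x,y}c(x)c(y)g(x,y)e^{-i(x+y)t}-\sum_xc(x)g_*(x)e^{-ixt}.
$$
In terms of $k(x):=g(x,-x)$, its constant term is
$$
M:=\lambda^2k(0)+\sum_n\frac{\Lambda^2(n)}n\big(k(\log n)+k(-\log n)\big)-\lambda\int_{\mathbb R}k(x)\,dx.
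$$
The three lemmas below compare $\langle G\rangle$ with $\langle\Pi\rangle$, then $\langle\Pi\rangle$ with $M$, and then $M$ with the prediction.

\section{Lemmata}

\begin{lem}\label{pointwise}
For $0<H\le T$,
$$
\langle G\rangle=\langle\Pi\rangle+O\Big(\frac{(H+1)\log T}{T}\Big).
$$
\end{lem}

\begin{proof}
Fix a real $t$, and put $\tau:=|t|+2$ and $\Delta:=|\log(\tau/T)|+1/\tau$. Consider the distributions
$$
Z(f):=\sum_\gamma\check f(\gamma-t),\qquad P(f):=\sum_xc(x)f(x)e^{-ixt},\qquad E:=Z-P.
$$
The explicit formula for $f(x)e^{-ixt}$, together with $2\pi f(0)=\int\check f$, says that
$$
E(f)=\check f(\tfrac i2-t)+\check f(-\tfrac i2-t)+\frac1{2\pi}\int_{\mathbb R}\check f(\nu)\big(\Omega(t+\nu)-\lambda\big)\,d\nu.
$$
Suppose $f$ is supported within $2K$ of a point $a$, and let $\|f\|:=\max_{0\le j\le4}\sup|f^{(j)}|$. Integration by parts gives $\check f(z)\lesssim\|f\|e^{|a\Im z|}(1+|z|)^{-4}$ for $|\Im z|\le\frac12$. Since $|t+\nu|+2\ge\tau/(1+|\nu|)$, the first part of \eqref{classical} gives $\Omega(t+\nu)-\lambda\lesssim(1+\nu^2)\Delta$. This bounds $E$, and as the $\gamma$ are real, the second part of \eqref{classical} bounds $Z$:
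\begin{equation}\label{ZE}
E(f)\lesssim\|f\|\big(\Delta+e^{|a|/2}\tau^{-2}\big),\qquad Z(f)\lesssim\|f\|\log\tau.
\end{equation}

Now $G(t)=(Z\otimes Z)(g)-Z(g_*)$ and $\Pi(t)=(P\otimes P)(g)-P(g_*)$. Eliminating $P$,
$$
G(t)-\Pi(t)=(Z\otimes E+E\otimes Z-E\otimes E)(g)-E(g_*).
$$
Here $(Z\otimes E)(g)$, for example, is $Z$ applied to $x\mapsto E(g(x,\cdot))$. That function is supported within $K$ of $a_1$ and has $j$th derivative $E(\partial_x^jg(x,\cdot))$, so in each tensor product the bounds \eqref{ZE} multiply. As $e^{|a_1|/2}e^{|a_2|/2}=X\lesssim T$ and $\Delta\lesssim\log(\tau T)$, we obtain
\begin{equation}\label{GPi}
G(t)-\Pi(t)\lesssim\log(\tau T)\Big(\Delta+\frac T{\tau^2}\Big)=\log(\tau T)\Big(\Big|\log\frac\tau T\Big|+\frac{\tau+T}{\tau^2}\Big).
\end{equation}

It remains to average this bound. For $|t-T|\le T/2$ it is $O\big((|t-T|+1)\log T/T\big)$, which contributes $O((H+1)\log T/T)$. For all other $t$ we have $\frac1H\sigma\big(\frac{t-T}H\big)\lesssim H/(t-T)^2\lesssim H/(\tau+T)^2$. Putting $\tau=Tw$ in the first term of \eqref{GPi}, we see that these $t$ contribute
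\[
\lesssim\frac HT\int_0^\infty\frac{(\log T+|\log w|)\,|\log w|}{(1+w)^2}\,dw+\frac HT\int_2^\infty\frac{\log(\tau T)}{\tau^2}\,d\tau\lesssim\frac{H\log T}T.\qedhere
\]
\end{proof}

A trigonometric polynomial can be averaged term by term.

\begin{lem}\label{average}
For $H\ge1$,
$$
\langle\Pi\rangle=M+O\Big(\frac{X+\log T}H\Big),
$$
and $\langle\Pi\rangle=M$ once $H/X$ exceeds a suitable constant.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{multiplier}
\langle e^{-izt}\rangle=e^{-izT}\hat\sigma(Hz/2\pi),
\end{equation}
which is bounded, equals $1$ at $z=0$, and vanishes unless $|z|\lesssim1/H$. So only the terms of $\Pi$ whose frequency $z$ satisfies $0<|z|\lesssim1/H$ contribute to $\langle\Pi\rangle-M$. They are of two kinds.

For terms of the double sum with $xy\ge0$, and terms of the single sum (where we read $y=0$), we have $\log2\le|x|+|y|=|z|\lesssim1/H$. There are none unless $H\lesssim1$. In that case there are $O(1)$ of them, each containing at most one factor $\lambda$, so their total is $O(\log T/H)$.

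For terms with $xy<0$, write $|x|=\log m$ and $|y|=\log n$. Then $mn\asymp X^2$ by \eqref{support}, and $0<|\log(m/n)|\lesssim1/H$. Hence $m\asymp n\asymp X$ and $1\le|m-n|\lesssim X/H$. There are none unless $H\lesssim X$. Each is $O(\Lambda(m)\Lambda(n)/X)$, so by \eqref{sieve} their total is $O(X/H)$.
\end{proof}

We turn to the prediction. The term $-\lambda\int k$ of $M$, which came from omitting $\gamma=\gamma'$, will reappear as half a residue.

\begin{lem}\label{contour}
We have
$$
\iint_{\mathbb R^2}\Big[\Big(\frac\lambda{2\pi}\Big)^2+Q_T(\nu_1-\nu_2)\Big]F(\nu_1,\nu_2)\,d\nu_1d\nu_2=M+O\Big(\frac XT\Big).
$$
\end{lem}

\begin{proof}
The functions $A$ and $B$ are holomorphic for $\Re s>-\frac12$ and bounded for $\Re s\ge0$. Thus, away from $s=0$, $R_T$ is holomorphic and of polynomial growth in the strip $0\le\Re s\le1$. Since $A(s)=1+O(s^2)$ and $\zeta(1+s)\zeta(1-s)$ is even, near $s=0$ we have
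\begin{equation}\label{laurent}
\Big(\frac{\zeta'}\zeta\Big)'(1+s)-B(s)=\frac1{s^2}+O(1),\qquad\zeta(1+s)\zeta(1-s)A(s)=-\frac1{s^2}+O(1).
\end{equation}
So $R_T(s)-\lambda/s$ is holomorphic at $0$. Also, for $\Re s>0$,
\begin{equation}\label{dirichlet}
\Big(\frac{\zeta'}\zeta\Big)'(1+s)-B(s)=\sum_p\sum_{j\ge1}\frac{\big(j-(j-1)\big)\log^2p}{p^{j(1+s)}}=\sum_n\frac{\Lambda^2(n)}{n^{1+s}}.
\end{equation}

Put $\Phi(s):=\int\big(k(x)+k(-x)\big)e^{sx}\,dx$. By \eqref{support}, $k$ is supported in an interval of length at most $2K$ on which $|x|\le\min(|a_1|,|a_2|)+K\le\log X+K$. Integrating by parts, $\Phi(s)\lesssim_jX(1+|s|)^{-j}$ in the strip, for every $j$.

Fourier inversion gives $\iint F=4\pi^2k(0)$ and $\int F(\nu+u,\nu)\,d\nu=2\pi\check k(u)$. Since $\Phi(iu)=\check k(u)+\check k(-u)$, the integral in the lemma is therefore
$$
\lambda^2k(0)+2\pi\int_{\mathbb R}\check k(u)Q_T(u)\,du=\lambda^2k(0)+\lim_{r\to0}\frac1{2\pi}\int_{|u|>r}\Phi(iu)R_T(iu)\,du.
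$$
Regard the last term as an integral of $\frac1{2\pi i}\Phi(s)R_T(s)\,ds$, and join $-ir$ to $ir$ by a semicircle on the right of $0$. The integral over the semicircle tends to $\frac12\lambda\Phi(0)=\lambda\int k$, and the completed path can be moved to $\Re s=1$. So our expression equals
$$
\lambda^2k(0)-\lambda\int_{\mathbb R}k(x)\,dx+\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Phi(s)R_T(s)\,ds.
$$
On this line $|(T/2\pi)^{-s}|=2\pi/T$, so the last term of $R_T$ contributes $O(X/T)$. The rest of $R_T$ is the absolutely convergent series \eqref{dirichlet}. It yields the sum over $n$ in $M$, because by Fourier inversion
\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Phi(s)n^{-s}\,ds=k(\log n)+k(-\log n).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{pointwise}, \ref{average} and \ref{contour}, the left side of \eqref{maineq} differs from the main term by
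$$
O\Big(\frac{H\log T}T\Big)+O\Big(\frac{X+\log T}H\Big)+O\Big(\frac XT\Big).
$$
As $X\asymp T^\theta$ and $H\le T$, this is \eqref{maineq}. If $H\ge CT^\theta$ with $C$ large, the second term is absent and the third is absorbed by the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $f(u):=\omega(u)T^{i\alpha u}$, and put
$$
b_\gamma:=\sum_{\gamma':\,\gamma'\ne\gamma}f(\gamma-\gamma'),\qquad I(U):=\int_{\mathbb R}f(u)\Big[\Big(\frac{\log(U/2\pi)}{2\pi}\Big)^2+Q_U(u)\Big]du.
$$
By \eqref{classical}, $b_\gamma\lesssim\log(|\gamma|+2)$. By \eqref{laurent}, $4\pi^2Q_U(u)$ differs from $2\big(\cos(u\log\frac U{2\pi})-1\big)/u^2$ by a function bounded polynomially in $u$, uniformly in $U$. Hence $I(U)\lesssim1+\log^2U$ for all $U>0$, even with absolute values inside the integral.

Fix any admissible $\sigma$, and take $h(\nu_1,\nu_2)=\sigma(\nu_1)\omega(\nu_1-\nu_2)$ and $H=CT^{|\alpha|}$. We may suppose $H\le T$, since otherwise the trivial bound $O(\log^2T)$ for each side suffices. For $H\le U\le T$, apply the last part of Theorem \ref{main} at height $U$, with $L=\log U$ and $\alpha_1=-\alpha_2=\alpha\log T/\log U$. It gives
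$$
\sum_\gamma b_\gamma W(\gamma-U)=I(U)+O\Big(\frac{H\log U}U\Big),\qquad W(v):=\frac1H\int_{\mathbb R}\sigma\Big(\frac tH\Big)\sigma(v-t)\,dt.
$$
Since $\int W=1$ and $W(v)\lesssim H^{-1}(1+|v|/H)^{-4}$,
$$
\int_H^TW(\gamma-U)\,dU=\mathbf 1_{(0,T]}(\gamma)+O\Big(\Big(1+\frac{|\gamma|}H\Big)^{-3}+\Big(1+\frac{|\gamma-T|}H\Big)^{-3}\Big).
$$
Integrating over $H\le U\le T$, and using \eqref{classical} and the bounds for $b_\gamma$ and $I(U)$, we find
$$
\sum_{0<\gamma\le T}b_\gamma=\int_0^TI(U)\,dU+O(H\log^2T).
$$
By \eqref{classical} and the decay of $\omega$, the pairs on the left with $\gamma'\notin(0,T]$ contribute $O(\log^2T)$. We remove them and divide by $T$.
\end{proof}

We end with two comments on short averages, which are not needed above. Take $L=\log T$, and let $\hat\sigma$ and $\hat h$ be non-negative and equal to $1$ on $[-1,1]$ and $[-1,1]^2$ respectively. By Lemmas \ref{pointwise} and \ref{contour}, for $H\le\sqrt T$ the true error in \eqref{maineq} is $\langle\Pi\rangle-M+O(1)$, and this can be read off from \eqref{multiplier}. Let $N$ be a large integer.

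First, $H$ must be bounded below. Take $a_1=0$, $a_2=\log N$ and $H=1/\log N$. Then
$$
\langle\Pi\rangle-M=-\lambda\sum_n\frac{\Lambda(n)}{\sqrt n}\,g(0,\log n)\,\hat\sigma\Big(\frac{\log n}{2\pi\log N}\Big)n^{-iT}+O_N(1).
$$
By Dirichlet's approximation theorem there are arbitrarily large $T$ with $|\arg n^{iT}|\le\pi/6$ for every $n$ that occurs. For these $T$ the error has order $\sqrt N\log T$, whereas \eqref{maineq} would allow only $O(\log N\log T)$.

Second, the appeal to a sieve for $H<CT^\theta$ is not an artefact of our method. Take $a_1=-a_2=\log N$ and $H=N$. Dirichlet's theorem gives a $T$ with $N^2\le T\le e^{O(N)}$ and $|\arg n^{iT}|\le\pi/6$ for each of the $O(N)$ integers $n$ that occur. Then
$$
\Re\big(\langle\Pi\rangle-M\big)\gtrsim\frac1N\sum_{N<n\le2N}\Lambda(n)\Lambda(n+2),
$$
while the error terms in \eqref{maineq} are $O(1)$. Any proof covering this range thus recovers Brun's upper bound for twin primes. In \cite{Rod} the range is dealt with in the last sentence of the proof of Lemma 3.1, by asserting that the average considered there is always bounded. Its main term can in fact have order $\log T$, and \eqref{sieve} supplies the missing estimate.

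\end{document}
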